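\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in,letterpaper]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\dist}{\texttt{dist}}
\newcommand{\mst}{\texttt{mst}}
\newcommand{\poly}{\texttt{poly}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}

\title{Optimally Light Fault Tolerant Graph Spanners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bodwin, Dinitz, Koranteng, and Wang [ICALP '25] measure the lightness of a spanner that tolerates $f$ edge faults against the cheapest subgraph that preserves connectivity under $2f$ edge faults. For stretch $(1+\eps)(2k-1)$ they proved an upper bound of $O_\eps(f^{1/2}n^{1/k})$ and, under the girth conjecture, a lower bound of $\Omega((n/f)^{1/k})$. We close this gap and extend their theory to vertex faults.
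\begin{itemize}
\item Every simple graph has an $f$-edge fault tolerant $(1+\eps)(2k-1)$-spanner of $2f$-competitive lightness $O(\eps^{-1}(n/f)^{1/k})$, matching the lower bound for fixed $\eps\le 1/k$. It is computable in deterministic polynomial time and has $O(f^{1-1/k}n^{1+1/k})$ edges.
\item For multigraphs, at every stretch, the optimal $2f$-competitive lightness equals the optimal non-faulty lightness up to an absolute constant.
\item For vertex faults and fixed $k$, the threshold is also exactly $2f$. Lightness $\poly(f,k,1/\eps)\cdot n^{1/k}$ is achievable against a $2f$-vertex fault connectivity preserver, while $2f-1$ forces a linear dependence on $n$.
\end{itemize}
\end{abstract}

\section{Introduction}

A spanner replaces a graph by a cheaper subgraph with nearly the same distances. Throughout, edge weights are positive, and graphs are simple unless we call them multigraphs.

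\begin{definition}[Spanners and Lightness]
A subgraph $H\subseteq G$ is a \emph{$t$-spanner} if $\dist_H(u,v)\le t\cdot\dist_G(u,v)$ for all nodes $u,v$. Its \emph{lightness} is $w(H)/w(\mst(G))$, where $\mst$ denotes a minimum spanning forest.
\end{definition}

Without faults, lightness is governed by an extremal function of Elkin, Neiman, and Solomon \cite{ENS14}. The \emph{weighted girth} of a graph is the minimum of $w(C)/\max_{e\in C}w(e)$ over its cycles $C$. Let $\lambda(n,g)$ be the supremum of $w(J)/w(\mst(J))$ over graphs $J$ with at most $n$ nodes and weighted girth $>g$. (Adding bridges of negligible weight shows that one may equally require $J$ to be connected with exactly $n$ nodes.) The best possible lightness of a $t$-spanner is $\lambda(n,t+1)$ \cite{ENS14}, and the following estimate is known.

\begin{theorem}[\cite{LS23,Bod25}]\label{thm:lambda}
For all positive integers $n,k$ and $0<\eps\le1$, we have $\lambda(n,(1+\eps)2k)=O(\eps^{-1}n^{1/k})$.
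\end{theorem}

\subsection{Fault Tolerance and Competitive Lightness}

Following Chechik, Langberg, Peleg, and Roditty \cite{CLPR10}, $H$ is an \emph{$f$-edge fault tolerant} ($f$-EFT) $t$-spanner if $H\setminus F$ is a $t$-spanner of $G\setminus F$ for every set $F$ of at most $f$ edges. Taking $F$ to be a set of nodes defines \emph{$f$-vertex fault tolerant} ($f$-VFT) spanners. The sparsity of these objects has been studied at length \cite{DK11,BP19,BDR21,BDR22}. Their weight in general graphs was first considered by Bodwin, Dinitz, Koranteng, and Wang \cite{BDKW25}, who introduced the following benchmark.

\begin{definition}[Competitive Lightness \cite{BDKW25}]
A subgraph $Q\subseteq G$ is an \emph{$r$-EFT connectivity preserver} if $Q\setminus F$ and $G\setminus F$ have the same components for every set $F$ of at most $r$ edges. We write $\ell_r(H\mid G)$ for $w(H)$ divided by the least weight of such a preserver. The same definition with vertex faults gives $\ell^{V}_r(H\mid G)$.
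\end{definition}

They proved that $r=2f$ is the threshold for $f$-EFT spanners. With $r=2f-1$ the lightness can be linear in $n$. With $r=2f$ and stretch $(1+\eps)(2k-1)$, they achieved $O_\eps(f^{1/2}n^{1/k})$ existentially and $O_\eps(fn^{1/k})$ in randomized polynomial time. Relaxing to $r=(2+\eta)f$ gave them $O_{\eps,\eta}(n^{1/k})$. To our knowledge these are the best previous upper bounds. In the other direction:

\begin{theorem}[\cite{BDKW25}]\label{thm:oldlower}
For each constant $c\ge2$ there is an infinite family of $n$-node graphs on which every $f$-EFT $t$-spanner has $\ell_{cf}(H\mid G)=\Omega(\lambda(n/(cf),t+1))$. Under the Erd\H{o}s girth conjecture, this is $\Omega((n/f)^{1/k})$ for $t=(1+\eps)(2k-1)$ and $\eps\le1/k$.
\end{theorem}

It was thus unknown whether $2f$-competitive lightness grows or shrinks with $f$.

\subsection{Main Result: The Price of Edge Faults}

We show that it shrinks, at exactly the rate in Theorem~\ref{thm:oldlower}. We may assume $n\ge2f+2$, since a smaller graph is its own only $2f$-EFT connectivity preserver.

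\begin{theorem}[Main Result]\label{thm:main}
Let $f,k$ be positive integers and $0<\eps\le1$. Given a simple graph $G$ on $n\ge2f+2$ nodes, one can compute in deterministic polynomial time an $f$-EFT $(1+\eps)(2k-1)$-spanner $H$ with
\[
\ell_{2f}(H\mid G)=O\!\left(\eps^{-1}(n/f)^{1/k}\right)\qquad\text{and}\qquad |E(H)|=O\!\left(f^{1-1/k}n^{1+1/k}\right).
\]
\end{theorem}

The lightness is that of Theorem~\ref{thm:lambda} with $n$ replaced by $n/f$. For fixed $\eps\le1/k$ it is optimal under the girth conjecture, and hence unconditionally for $k\in\{1,2,3,5\}$. Since $\ell_r$ is nonincreasing in $r$, it is also optimal for $r=cf$ for every constant $c\ge2$.

The upper bounds of \cite{BDKW25} hold for multigraphs too. There the answer is different, and we determine it with no loss in stretch and no conjecture.

\begin{theorem}[Multigraphs]\label{thm:multi}
For all $f\ge1$ and $t\ge1$:
\begin{itemize}
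\item \textbf{(Upper Bound)} Every $n$-node multigraph has an $f$-EFT $t$-spanner with $\ell_{2f}(H\mid G)=O(\lambda(n,t+1))$, computable in deterministic polynomial time.
\item \textbf{(Lower Bound)} On some $n$-node multigraph, every $f$-EFT $t$-spanner has $\ell_{2f}(H\mid G)=\Omega(\lambda(n,t+1))$.
\end{itemize}
\end{theorem}

\subsection{The Threshold for Vertex Faults}

The closing question of \cite{BDKW25} asks for the least competition parameter that admits light VFT spanners. That paper notes that $2f$ is necessary. It also sketches two routes to an upper bound: one needs parameter $\Theta(f\log n)$, the other needs the independent spanning trees conjecture, and both need a highly connected input. We show that $2f$ suffices in every graph.

\begin{theorem}[Vertex Faults]\label{thm:vft}
For all positive integers $f,k$, all $0<\eps\le1$, and all $t\ge1$:
\begin{itemize}
\item \textbf{(Upper Bound)} Every $n$-node graph has an $f$-VFT $(1+\eps)(2k-1)$-spanner with
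\[
\ell^V_{2f}(H\mid G)=O\!\left(\eps^{-1}k^5f^{4+3/k}\cdot n^{1/k}\right).
\]
\item \textbf{(Lower Bounds)} There are arbitrarily large graphs on which every $f$-VFT $t$-spanner has $\ell^V_{2f-1}(H\mid G)=\Omega(n/(tf^3))$. There are also arbitrarily large graphs on which every $f$-VFT $t$-spanner has $\ell^V_{2f}(H\mid G)\ge\Omega(f)\cdot\big(\lambda(\tfrac{n}{2f+1},t+1)-1\big)$.
\end{itemize}
\end{theorem}

For every fixed $k$, this answers the version of their question that asks for lightness $\poly(f,1/\eps)\cdot n^{1/k}$. Because of the factor $k^5$, it does not settle the version that asks for $\poly(f)\cdot\lambda(n,t+1)$. The last lower bound shows that, unlike for edge faults, a multiplicative dependence on $f$ is needed.

\subsection{Paper Outline}

Section~\ref{sec:overview} describes the ideas and their sources. The upper bounds are in Section~\ref{sec:eft} for edge faults and Section~\ref{sec:vft} for vertex faults. Section~\ref{sec:lower} contains the lower bounds.

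\section{Technical Overview}\label{sec:overview}

\paragraph{One Host per Edge.}
As in \cite{BDKW25}, we pack $2f+1$ forests into the preserver $Q$, using each edge at most twice, and let the forests host the other spanner edges. Their analysis then subsamples the hosted edges, which costs a power of $f$. We instead choose hosts during the construction. An edge joins one forest that, with its current guests, fails to span it. Any $f$ faults leave one forest \emph{and all of its guests} untouched, so no subsampling is needed. This can be viewed as the edge-disjoint spanners construction of \cite{CLPR10}, seeded with the forests.

\paragraph{From $n$ to $n/f$.}
In a simple graph, each endpoint of an edge outside $Q$ has $2f+1$ distinct neighbors in $Q$. It therefore often has a nearby neighbor in a random set of about $n/f$ centers. If the edge is much heavier than the links to these centers, we move it onto the centers. Otherwise we charge it to the $Q$-edges at an endpoint. To obtain an algorithm, we use the idea of Bodwin, Dinitz, and Robelle \cite{BDR21} of testing each edge against the random experiment from the analysis, derandomized by hashing.

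\paragraph{Clustering under Vertex Faults.}
Here we use no tree packing. We first sample terminals that never fail, in the spirit of \cite{CK12,DK11}. We then cut $Q$ into pieces whose terminals remain close under every fault set, using recursive region growing as in the multi-route cut algorithms of Barman and Chawla \cite{BC10}. Each split duplicates at most $f$ nodes, so an average piece has at most $2f$ duplicated nodes. But every piece needs $2f+1$ exits. Hence the number of pieces is at most twice the number of cut edges. Growing only balls of bounded size avoids a loss of $\log n$ factors.

\section{Constructions of Light Edge Fault Tolerant Spanners}\label{sec:eft}

To verify fault tolerance, it suffices to check that $\dist_{H\setminus F}(u,v)\le t\cdot w(e)$ for each omitted edge $e=(u,v)$ and each fault set $F$ that $e$ survives. We use this throughout.

\subsection{Greedy Sequences and Forest Packings}

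Let $\gamma(N,g)$ be the maximum number of edges in an $N$-node graph of girth $>g$. Unit weights show that $\gamma(N,g)/N\le\lambda(N,g)$, and the Moore bound gives $\gamma(N,2k)=O(N^{1+1/k})$.

\begin{definition}[Greedy Sequences]
Let $t\ge1$. A sequence of edges $e_j=(u_j,v_j)$ of nondecreasing weight is \emph{$t$-greedy over} a weighted multigraph $T$ if $\dist_{T\cup\{e_1,\dots,e_{j-1}\}}(u_j,v_j)>t\cdot w(e_j)$ for all $j$.
\end{definition}

Subsequences inherit this property. Considering the last edge of a cycle shows that the $e_j$ form a simple graph of girth $>t+1$. The next lemma adapts the step in \cite{BDKW25} that discards seed edges outside a minimum spanning tree.

\begin{lemma}\label{lem:seed}
Let $e_1,\dots,e_m$ be $t$-greedy over $T$, with the endpoints of each $e_j$ connected in $T$. Let $X$ be the set of all their endpoints. For every integer $N\ge2$,
\[
\textstyle\sum_j w(e_j)\le O\big((1+|X|/N)^2\big)\cdot\lambda(N,t+1)\cdot w(T).
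\]
\end{lemma}
\begin{proof}
Split $X$ into $O(1+|X|/N)$ groups of size at most $N/2$ and treat each pair of groups separately. This reduces the lemma to the case $|X|\le N$.

Let $T_X$ be a minimum spanning forest of the metric $\dist_T$ on $X$. Shortcutting Euler tours gives $w(T_X)\le2w(T)$. Let $M$ be a minimum spanning forest of $T_X\cup\{e_1,\dots,e_m\}$. The $e_j$ merge no components of $T_X$, so $w(M)\le2w(T)$. Put $J=M\cup\{e_1,\dots,e_m\}$.

By the exchange property of $M$, every cycle $C$ of $J$ has a heaviest edge outside $M$, which must be some $e_j$. Let $e_j$ be the last edge of the sequence on $C$; it is a heaviest edge of $C$. The rest of $C$ expands to a walk of equal weight in $T\cup\{e_1,\dots,e_{j-1}\}$, so $w(C)>(t+1)w(e_j)$. Thus $J$ has weighted girth $>t+1$, and $w(J)\le\lambda(N,t+1)\,w(M)$.
\end{proof}

\begin{lemma}\label{lem:count}
Let $N\ge2$ be an integer and $d=\gamma(N,g)/N$. Suppose $J$ has girth $>g$, has $a$ nodes, and has a vertex cover of size $b$. Then
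\[
\text{(i) } |E(J)|\le16(1+a/N)(1+b/N)\,dN,\qquad\text{(ii) } |E(J)|=O\big(a(1+a/N)\,d\big).
\]
Moreover, (iii) if $g=2k$ then $|E(J)|=O(a\cdot b^{1/k})$.
\end{lemma}
\begin{proof}
Split the nodes into at most $1+4a/N$ groups, and the cover into at most $1+4b/N$ groups, all of size at most $N/2$. Each edge lies in the union of one group of each kind, proving (i). For $a\ge N$, (ii) follows from (i). For $a<N$, taking $\lfloor N/a\rfloor$ disjoint copies of $J$ shows that $|E(J)|\le2ad$. For (iii), apply (i) with $N=2b$ and use the Moore bound.
\end{proof}

We use the following consequence of a theorem of Chekuri and Shepherd, in the form derived in \cite{BDKW25} by doubling every edge.

\begin{theorem}[\cite{CS09,BDKW25}]\label{thm:pack}
Given a multigraph $Q$ and an integer $K$, one can find in polynomial time forests $T_1,\dots,T_K\subseteq Q$ such that each edge lies in at most two of them, and any two nodes that are $K$-edge-connected in $Q$ are connected in every $T_i$.
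\end{theorem}

For the rest of this section, $Q$ is a $2f$-EFT connectivity preserver of weight at most twice the minimum. It can be computed in polynomial time \cite{DKK22}. Replacing $Q$ by the union of $2f+1$ successively removed maximal spanning forests, we may assume $|E(Q)|\le(2f+1)n$ \cite{NI92}. The endpoints of any edge outside $Q$ are $(2f+1)$-edge-connected in $Q$. Fix $T_1,\dots,T_{2f+1}$ from Theorem~\ref{thm:pack}, and note that $\sum_iw(T_i)\le2w(Q)$.

\subsection{Warmup: One Host per Edge}

\begin{proof}[Proof of Theorem~\ref{thm:multi}, Upper Bound]
Start with empty sets $E_1,\dots,E_{2f+1}$, and scan the edges $e=(u,v)\notin Q$ by nondecreasing weight. If some $i$ has $\dist_{T_i\cup E_i}(u,v)>t\cdot w(e)$, add $e$ to \emph{exactly one} such $E_i$. Return $H=Q\cup\bigcup_iE_i$.

Every edge lies in at most two of the graphs $T_i\cup E_i$. So any $f$ faults miss one of these graphs entirely, and that graph spans every omitted edge with stretch $t$. Each $E_i$ is $t$-greedy over $T_i$, so Lemma~\ref{lem:seed} with $N=n$ gives $w(E_i)=O(\lambda(n,t+1))\,w(T_i)$. Summing over $i$ completes the proof.
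\end{proof}

\subsection{Optimal Lightness in Simple Graphs}

We prove a more general statement. Since $d\le\lambda(N,t+1)$ below, it matches Theorem~\ref{thm:oldlower} for constant $\eps$ without any conjecture, up to the slack in the stretch.

\begin{theorem}\label{thm:general}
Let $t\ge1$, $0<\eps\le1$, $N=\lceil n/(2f)\rceil\ge2$, and $d=\gamma(N,t+1)/N$. For every simple $n$-node graph, one can compute in deterministic polynomial time an $f$-EFT $(1+4\eps)t$-spanner with $O(fnd)$ edges and
\[
\ell_{2f}(H\mid G)=O\big(\lambda(N,t+1)+d/\eps\big).
\]
\end{theorem}

\paragraph{Random Centers.}
Let $Z$ be the set of endpoints of edges outside $Q$. Each $x\in Z$ has at least $2f+1$ distinct neighbors in $Q$. Direct the $\lceil3f/2\rceil\le 2f$ lightest $Q$-edges at $x$ away from $x$ and call them its \emph{arcs}. (An edge may give rise to two opposite arcs.) Let $\rho(x)$ be the largest weight of an arc of $x$. At least $f/2$ of the $Q$-edges at $x$ weigh $\rho(x)$ or more, so
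\begin{equation}\label{eq:rho}
\Phi:=\sum_{x\in Z}\rho(x)\le\frac{4w(Q)}{f}.
\end{equation}

Let $p$ be the power of $1/2$ with $\frac1{4f}<p\le\frac1{2f}$, and let $q=1/64$. Put each node in a set $S$ with probability $p$, and \emph{open} each arc with probability $q$. The node choices are $3$-wise independent, the arc choices are $3$-wise independent, and the two families are independent of each other. Random polynomials of degree at most two over a binary field of size $\poly(n)$ give such a sample space of polynomial size. We can therefore compute probabilities exactly, by enumeration. Since $pn\le N$,
\begin{equation}\label{eq:moment}
\E\big[(1+|S|/N)^2\big]=O(1).
\end{equation}

An arc $(x,y)$ is \emph{live} if it is open and $y\in S$. If $x$ has a live arc, the head of its first live arc (in a fixed order) is its \emph{center} $c(x)$. Let $R\subseteq Q$ be the set of all edges $(x,c(x))$. Note that $w(R)\le\Phi$ always holds.

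\begin{lemma}\label{lem:centers}
Let $u,v\in Z$ be distinct and let $F$ be a set of at most $f$ edges. With probability at least $\alpha:=2^{-19}$, both $u$ and $v$ have centers and $R\cap F=\emptyset$.
\end{lemma}
\begin{proof}
Call an arc \emph{relevant} if its tail is $u$ or $v$, or if its edge is in $F$. There are at most $6f$ relevant arcs. Let $h(y)$ count those with head $y$. Let $Y_u$ be the set of heads of the arcs of $u$ whose edges are not in $F$, and define $Y_v$ likewise. Since $G$ is simple, both sets have size at least $f/2$. So the average of $h$ over either set is at most $12$.

For $y\in Y_u$ and $y'\in Y_v$, let $A_{y,y'}$ be the event that the live relevant arcs are exactly $(u,y)$ and $(v,y')$. These events are disjoint, and each implies the conclusion. The two arcs are both live with probability at least $p^2q^2$. Conditioned on this, any other arc is live with probability $q$ if its head is $y$ or $y'$, and $pq$ otherwise. As $6fp\le3$,
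\[
\Pr[A_{y,y'}]\ge p^2q^2\big(1-q(3+h(y)+h(y'))\big).
\]
Summing over $y,y'$ gives at least $(f/2)^2p^2q^2(1-27q)\ge2^{-19}$.
\end{proof}

\paragraph{The Algorithm.}
Put $s=(1+2\eps)t+2\eps\le(1+4\eps)t$. An endpoint $x$ of an edge $e\notin Q$ is \emph{movable} for $e$ if $\rho(x)\le\eps\,w(e)$. Write $E_0[U]$ for the edges of $E_0$ with both endpoints in $U$.

\begin{center}
\fbox{\begin{minipage}{0.93\linewidth}
\textbf{Algorithm 1.} Start with empty sets $E_0,E_1,\dots,E_{2f+1}$. For each edge $e=(u,v)\notin Q$, by nondecreasing weight:
\begin{enumerate}
\item If neither endpoint is movable, add $e$ to $E_0$ provided that
\[
\Pr\big[u,v\in S\text{ and }\dist_{E_0[S]}(u,v)>t\cdot w(e)\big]\ge p^2/2.
\]
\item Otherwise, add $e$ to exactly one set $E_i$ with $i\ge1$, if there is one, for which
\[
\Pr\big[u,v\text{ have centers and }\dist_{T_i\cup R\cup E_i}(u,v)>s\cdot w(e)\big]\ge\alpha.
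\]
\end{enumerate}
Return $H=Q\cup E_0\cup E_1\cup\dots\cup E_{2f+1}$.
\end{minipage}}
\end{center}

Step 1 is essentially the test of \cite{BDR21}. The algorithm is deterministic, so the sets $E_i$ do not depend on the outcome of the experiment. We say that an edge of $E_i$ \emph{fires} in an outcome if the event in the test that admitted it occurs.

\begin{lemma}\label{lem:correct}
$H$ is an $f$-EFT $s$-spanner.
\end{lemma}
\begin{proof}
Suppose that $e=(u,v)$ is omitted, and that $\dist_{H\setminus F}(u,v)>s\cdot w(e)$ for some set $F\not\ni e$ of at most $f$ edges.

Assume first that neither endpoint is movable. By simplicity, each edge of $F$ has an endpoint outside $\{u,v\}$; choose one for each. With probability at least $p^2(1-fp)\ge p^2/2$, the set $S$ contains $u,v$ and none of the chosen nodes. In that event $E_0[S]\subseteq H\setminus F$, so Step 1 would have added $e$.

Otherwise, choose $i\ge1$ such that $T_i\cup E_i$ avoids $F$, as in the warmup. In the event of Lemma~\ref{lem:centers} we have $T_i\cup R\cup E_i\subseteq H\setminus F$, so Step 2 would have added $e$.
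\end{proof}

\paragraph{Analysis of Lightness.}
We bound $E_0$ and the other sets separately.

\begin{lemma}\label{lem:E0}
$|E_0|=O(fnd)$ and $w(E_0)=O(d/\eps)\cdot w(Q)$.
\end{lemma}
\begin{proof}
Fix a node set $U$ and put $a=|S\cap U|$. The edges of $E_0[U]$ that fire lie inside $S\cap U$, and they are $t$-greedy over the empty graph. By Lemma~\ref{lem:count}(ii), there are $O(a(1+a/N)d)$ of them. We have $\E[a]=p|U|$ and $\E[a^2]\le p|U|(1+N)$, so the expected number is $O(p|U|d)$. Each edge fires with probability at least $p^2/2$, and hence $|E_0[U]|=O(fd|U|)$. Taking $U=V$ gives the first claim.

An edge of $E_0$ of weight greater than $\tau$ has both endpoints in $U_\tau=\{x\in Z:\rho(x)>\eps\tau\}$. Therefore
\[
w(E_0)\le\int_0^\infty|E_0[U_\tau]|\,d\tau\le O(fd)\int_0^\infty|U_\tau|\,d\tau=O(fd\,\Phi/\eps),
\]
and \eqref{eq:rho} finishes the proof.
\end{proof}

\begin{lemma}\label{lem:Ei}
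For each $i\ge1$, we have $|E_i|=O(nd)$ and
\[
w(E_i)=O\big(\lambda(N,t+1)\,(w(T_i)+\Phi)+d\,\Phi/\eps\big).
\]
\end{lemma}
\begin{proof}
Fix an outcome. For each edge $e=(u,v)\in E_i$ that fires, define $\hat e=(\hat u,\hat v)$ by replacing each movable endpoint with its center. Give $\hat e$ weight $(1+2\eps)w(e)$. Its endpoints are joined by a walk in $R\cup\{e\}$ of weight at most $w(\hat e)$, and they are connected in $T_i\cup R$.

Let $\hat E$ be the resulting sequence. Let $\hat E^{<}$ and $E_i^{<}$ denote the edges preceding $\hat e$ in $\hat E$ and $e$ in $E_i$, respectively. Then
\[
\dist_{T_i\cup R\cup\hat E^{<}}(\hat u,\hat v)\ \ge\ \dist_{T_i\cup R\cup E_i^{<}}(u,v)-2\eps\,w(e)\ >\ (s-2\eps)\,w(e)\ =\ t\cdot w(\hat e).
\]
So $\hat E$ is $t$-greedy over $T_i\cup R$, and in particular it has girth $>t+1$. The set $S$ is a vertex cover of $\hat E$, so Lemma~\ref{lem:count}(i) gives $|\hat E|=O((1+|S|/N)\,nd)$.

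Put $\Delta=32(2+|S|/N)d$. Call a node outside $S$ \emph{busy} if its degree in $\hat E$ exceeds $\Delta$, and \emph{quiet} otherwise. Fewer than $N$ nodes are busy. Indeed, the edges at $N$ busy nodes would form a graph with more than $N\Delta$ edges, at most $N+|S|$ nodes, and a vertex cover of size $N$. This contradicts Lemma~\ref{lem:count}(i).

If $\hat e$ has a quiet endpoint $x$, then $x$ was not movable for $e$, and so $w(\hat e)\le3\rho(x)/\eps$. Such edges weigh at most $3\Delta\Phi/\eps$ in total. The remaining edges of $\hat E$ have at most $|S|+N$ endpoints altogether, so Lemma~\ref{lem:seed} bounds their weight by
\[
O\big((1+|S|/N)^2\big)\cdot\lambda(N,t+1)\cdot(w(T_i)+\Phi).
\]
Finally, each edge of $E_i$ fires with probability at least $\alpha$. Thus $\alpha|E_i|\le\E|\hat E|$ and $\alpha\,w(E_i)\le\E[w(\hat E)]$, and \eqref{eq:moment} gives both claims.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:general} and \ref{thm:main}]
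Add up the bounds of Lemmas~\ref{lem:E0} and \ref{lem:Ei}, using $\sum_iw(T_i)\le2w(Q)$ and $(2f+1)\Phi\le12w(Q)$. With Lemma~\ref{lem:correct} and $d\ge1/2$, this proves Theorem~\ref{thm:general}.

For Theorem~\ref{thm:main}, apply Theorem~\ref{thm:general} with parameter $\eps'=\eps/8$ and $t=(1+\eps')2k-1$. The stretch is at most $(1+4\eps')(1+2\eps')(2k-1)\le(1+\eps)(2k-1)$. Theorem~\ref{thm:lambda} gives $\lambda(N,t+1)=O(\eps^{-1}N^{1/k})$, and the Moore bound gives $d=O(N^{1/k})$.
\end{proof}

\section{Constructions of Light Vertex Fault Tolerant Spanners}\label{sec:vft}

\subsection{A Clustering Lemma}

Let $\Gamma$ be an unweighted graph with $\omega$ edges and a set $P$ of \emph{terminals}. In this subsection, a \emph{fault set} is a set of at most $f$ non-terminal nodes. An edge \emph{meets} a node set if it has an endpoint there. Fix integers $L\ge1$ and $M\ge2$.
\begin{itemize}
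\item Terminals $x,y$ are \emph{close} if $\dist_{\Gamma\setminus F}(x,y)\le2L+1$ for every fault set $F$, and \emph{far} otherwise.
\item A terminal $x$ is \emph{large} if, for every fault set $F$, more than $M$ edges of $\Gamma$ meet the ball of radius $L$ around $x$ in $\Gamma\setminus F$.
\end{itemize}

\begin{lemma}\label{lem:cluster}
Let $Z\subseteq P$. Suppose each $x\in Z$ has a \emph{partner} in $Z$ that is far from $x$ and is joined to $x$ by $2f+1$ internally disjoint paths. Then there are $O(\omega\log^2M/L)$ disjoint \emph{clusters} in $Z$ such that any two nodes in a cluster are close, and every unclustered node of $Z$ is large.
\end{lemma}
\begin{proof}
We maintain edge-disjoint subgraphs called \emph{pieces}, one of which is the \emph{main} piece. Initially the main piece is $\Gamma$. Every edge will either belong to a piece or be \emph{cut}. Put $\theta=(\ln M)/L$.

\medskip\noindent\emph{Splitting.}
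Take a piece $J$, a terminal $x$ in $J$, and a fault set $F$. Let $B_j$ be the ball of radius $j$ around $x$ in $J\setminus F$, and let $m_j$ count the edges of $J$ that meet $B_j$. Suppose $m_L\le M$. If $m_0=0$, put $j=0$. Otherwise some $j\in\{1,\dots,L\}$ satisfies $m_{j-1}\ge M^{-1/L}m_j$. The edges of $J\setminus F$ leaving $B_j$ do not meet $B_{j-1}$, so there are at most $(1-M^{-1/L})m_j\le\theta m_j$ of them.

Cut these edges, and charge $\theta$ to each edge of $J$ that meets $B_j$. Replace $J$ by two pieces. The \emph{inner} piece has node set $B_j\cup(F\cap V(J))$ and contains the uncut edges of $J$ that meet $B_j$. The \emph{outer} piece is $J\setminus B_j$. A split duplicates at most $f$ nodes, none of them terminals.

\medskip\noindent\emph{Phase 1.}
While the main piece contains a node $x\in Z$ that is not large, split it around $x$ using a fault set that witnesses this. The outer piece becomes the main piece. The inner piece has at most $M$ edges.

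\medskip\noindent\emph{Phase 2.}
While a non-main piece $J$ contains far nodes $x,y\in Z$, take a witnessing fault set $F$. No edge meets both of the radius-$L$ balls around $x$ and $y$ in $J\setminus F$. So one of these balls meets at most half of the edges of $J$, and we split around its center. This separates $x$ from $y$.

\medskip
The clusters are the intersections of $Z$ with the final non-main pieces. They have the required properties, and it remains to count them.

Let $C$ be the set of cut edges. An edge is charged at most once in Phase 1. Each charge in Phase 2 either cuts the edge or at least halves the size of its piece, so there are at most $\log_2M$ such charges. Hence $|C|\le\theta\omega(1+\log_2M)$.

Let $\sigma$ be the number of splits, which equals the number of non-main pieces. Call a node \emph{shared} if it is in several final pieces. A node in $j\ge2$ pieces was duplicated $j-1\ge j/2$ times. So there are at most $2f\sigma$ incidences between pieces and shared nodes.

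Every non-main piece $J$ contains some $x\in Z$. Its partner $y$ is far from $x$, and so $y\notin V(J)$. On each of the $2f+1$ paths from $x$ to $y$, take the first edge $(a,b)$ that is not in $J$, where $a\in V(J)$.
\begin{itemize}
\item If $a$ is shared, it is a non-terminal and hence an internal node of the path. Assign the path to the incidence between $J$ and $a$.
\item Otherwise $(a,b)$ lies in no piece, so it is cut. Assign the path to the end $a$ of this cut edge.
\end{itemize}
The paths are internally disjoint, and an unshared node belongs to only one piece. So no incidence and no end of a cut edge is assigned twice. Therefore
\[
(2f+1)\sigma\le2f\sigma+2|C|,
\]
which gives $\sigma\le2|C|=O(\omega\log^2M/L)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:vft}, Upper Bound}

\paragraph{The Algorithm.}
Let $Q$ be a min-weight $2f$-VFT connectivity preserver, and put $s=(1+\eps)(2k-1)$. We run the vertex version of the seeded greedy algorithm of \cite{BDKW25}. Start with $H=Q$ and scan the other edges $e=(u,v)$ by nondecreasing weight. Add $e$ if some set $F_e\subseteq V\setminus\{u,v\}$ of at most $f$ nodes has $\dist_{H\setminus F_e}(u,v)>s\cdot w(e)$, and record one such set. The output is an $f$-VFT $s$-spanner. By Menger's theorem, the endpoints of each added edge are joined by $2f+1$ internally disjoint paths in $Q$.

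\paragraph{Normalization.}
We first check that $|E(Q)|=O(fn)$. By minimality, each edge of $Q$ becomes a bridge when some set of at most $2f$ nodes is deleted. Sample each node with probability $1/(2f+1)$, and keep an edge if its endpoints are sampled and no node of its set is. Each edge is kept with probability $\Omega(1/f^2)$. The kept edges form a forest on $O(n/f)$ nodes in expectation, which proves the bound.

Rescale the weights so that $w(Q)=|E(Q)|$. Form $\Gamma$ by subdividing each edge $e$ of $Q$ into $\lceil w(e)\rceil$ unit edges. Then $\Gamma$ has $\omega\le2w(Q)=O(fn)$ edges.

\paragraph{Terminals.}
Put each original node in $P$ independently with probability $1/(f+1)$. Let $E'$ be the set of edges $e\in H\setminus Q$ that have both endpoints in $P$ and satisfy $F_e\cap P=\emptyset$. Each edge qualifies with probability $\Omega(1/f^2)$, so we may fix $P$ with
\begin{equation}\label{eq:terminals}
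w(H\setminus Q)\le O(f^2)\cdot w(E').
\end{equation}
Since $F_e$ avoids all endpoints of $E'$, every $e=(u,v)\in E'$ has the following property:
\begin{quote}
$(*)$ Every $u$--$v$ walk made of earlier edges of $E'$ and edges of $\Gamma\setminus F_e$ has weight greater than $s\cdot w(e)$.
\end{quote}
In particular $E'$ has girth $>2k$. It has at most $\omega$ endpoints, since each has degree at least three in $\Gamma$. So its edges of weight less than $8/\eps$ weigh $O(\omega^{1+1/k}/\eps)$ in total.

\paragraph{One Weight Class.}
We handle the remaining edges by contracting clusters one scale at a time, as in \cite{CDNS92}. Fix $j\ge0$, and put
\[
L=2^j,\qquad M=(10L)^{(f+1)k},\qquad E'_j=\{e\in E':8L/\eps\le w(e)<16L/\eps\}.
\]

\begin{lemma}\label{lem:contract}
Let $A\subseteq E'_j$, and partition the endpoints of $A$ into groups. Suppose that for every $e\in A$, any two nodes in the same group are within distance $4L$ in $\Gamma\setminus F_e$. Then contracting the groups turns $A$ into a simple graph of girth $>2k$.
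\end{lemma}
\begin{proof}
Otherwise there is a cycle of at most $2k$ edges, possibly a loop or a parallel pair. Let $e$ be its last edge in the scan. The rest of the cycle expands to a walk as in $(*)$ of weight at most $(2k-1)w(e)+8kL\le s\cdot w(e)$, a contradiction.
\end{proof}

Let $Z$ be the set of endpoints of $E'_j$. By $(*)$, the two endpoints of an edge of $E'_j$ are far, so they can serve as partners. Lemma~\ref{lem:cluster} then gives at most
\[
\sigma_j:=c\,\omega\,(fk(j+1))^2/L
\]
clusters, for an absolute constant $c\ge1$.

\begin{lemma}\label{lem:class}
$|E'_j|=O\big(\sigma_j^{1+1/k}+\sigma_j\,\omega^{1/k}/L\big)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:contract} and the Moore bound, $O(\sigma_j^{1+1/k})$ edges have both endpoints in clusters. Let $A$ be the set of the other edges of $E'_j$.

Put each non-terminal of $\Gamma$ in a set $X$ independently with probability $1/(10L)$. Call an unclustered node of $Z$ \emph{rich} if more than $M/2$ edges of $\Gamma$ meet its radius-$L$ ball in $\Gamma\setminus X$. An edge $e\in A$ \emph{survives} if $F_e\subseteq X$ and all its unclustered endpoints are rich.

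Condition on $F_e\subseteq X$, which has probability at least $(10L)^{-f}$. An unclustered endpoint $x$ of $e$ is large, so more than $M$ edges meet its ball in $\Gamma\setminus F_e$. Each of them is reached from $x$ by a path with at most $L$ further nodes, and this path hits $X$ with probability at most $1/10$. By Markov's inequality, $x$ fails to be rich with probability at most $1/5$. Thus $e$ survives with probability at least $\frac35(10L)^{-f}$.

Now fix $X$, and take a maximal set of rich nodes at pairwise distance greater than $2L$ in $\Gamma\setminus X$. Their radius-$L$ balls are disjoint and each edge meets at most two of them, so there are at most $4\omega/M$ such nodes. Assign every rich node to one of them within distance $2L$. The resulting groups, together with the clusters, satisfy the hypothesis of Lemma~\ref{lem:contract} for the surviving edges.

The contracted graph has at most $\sigma_j+4\omega/M=O(\sigma_j)$ nodes, and the new groups form a vertex cover. By Lemma~\ref{lem:count}(iii), at most $O(\sigma_j(\omega/M)^{1/k})$ edges survive. Taking expectations,
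\[
|A|=O\big((10L)^f\,\sigma_j\,(\omega/M)^{1/k}\big)=O\big(\sigma_j\,\omega^{1/k}/L\big).\qedhere
\]
\end{proof}

\paragraph{Summing the Classes.}
Multiplying the bound of Lemma~\ref{lem:class} by $16L/\eps$ gives
\[
w(E'_j)=O\big(\eps^{-1}\omega^{1+1/k}\,(fk(j+1))^{2+2/k}\,2^{-j/k}\big).
\]
We have $\sum_{j\ge0}(j+1)^{2+2/k}2^{-j/k}=O(k^{3+2/k})$ and $k^{1/k}=O(1)$. Hence $w(E')=O(\eps^{-1}k^5f^{2+2/k}\omega^{1+1/k})$. By \eqref{eq:terminals} and $\omega^{1+1/k}=O((fn)^{1/k})\,w(Q)$, we conclude that
\[
w(H)=O\big(\eps^{-1}k^5f^{4+3/k}n^{1/k}\big)\cdot w(Q).\tag*{$\square$}
\]

\section{Lower Bounds}\label{sec:lower}

The constructions below are variants of the ring and blowup graphs of \cite{BDKW25}. Let $J$ be a connected graph of weighted girth $>t+1$, with minimum spanning tree $T$. For each edge $e$ of $J$, every other path between its endpoints weighs more than $t\cdot w(e)$.

\begin{proof}[Proof of Theorem~\ref{thm:multi}, Lower Bound]
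Replace each edge of $J$ by $2f+1$ parallel copies. An $f$-EFT $t$-spanner keeps at least $f+1$ copies of each edge, since otherwise we could fail all the copies it keeps. The copies of $T$ form a $2f$-EFT connectivity preserver. Thus $\ell_{2f}(H\mid G)\ge w(J)/(2w(T))$, and we choose $J$ nearly extremal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vft}, Lower Bounds]
For the first bound, take $m\ge2t+3$ disjoint sets $K_0,\dots,K_{m-1}$ of $f$ nodes each, with indices modulo $m$. Place a unit-weight clique on each $K_i\cup K_{i+1}$. Deleting $2f-1$ nodes empties at most one $K_i$, so these $O(mf^2)$ edges stay connected and form a $(2f-1)$-VFT connectivity preserver.

Pick $x_i\in K_i$, and add all edges $(x_{i-1},x_{i+1})$ with weight $W=(m-3)/t\ge2$. When $K_i$ fails, any route from $x_{i-1}$ to $x_{i+1}$ other than the direct edge goes around the ring and weighs at least $m-2>tW$. So all $m$ added edges are in the spanner, and $\ell^V_{2f-1}(H\mid G)=\Omega(W/f^2)=\Omega(n/(tf^3))$.

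For the second bound, replace each node of $J$ by a clique on $2f+1$ nodes, of negligible weight. Replace each edge of $T$ by a perfect matching between the two cliques, with every matching edge given the original weight. This graph stays connected after any $2f$ node deletions, and it weighs $O(f)\,w(T)$.

Mark $h=\lfloor f/2\rfloor+1$ nodes in each clique. Replace each edge of $J\setminus T$ by all $h^2$ edges between the marked nodes of its two cliques, again with the original weight. Each of these edges is in the spanner. Indeed, we can fail the other $2(h-1)\le f$ marked nodes of its two cliques, and then every alternative route projects to a walk in $J$ that avoids the original edge. Hence $\ell^V_{2f}(H\mid G)\ge\Omega(f)\,(w(J)/w(T)-1)$, and we again choose $J$ nearly extremal.
\end{proof}

\section{Future Directions}

For edge faults, the dependence of the lightness on $n$ and $f$ is now determined, up to the girth conjecture. The edge count in Theorem~\ref{thm:main} does not reach the best sparsity bounds known for fixed $k$ \cite{BDR22}. For vertex faults, our construction takes $n^{O(f)}$ time even when $Q$ is given, and a gap remains in both $f$ and $k$.

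\begin{question}
Does every graph have an $f$-VFT $(1+\eps)(2k-1)$-spanner with $\ell^V_{2f}(H\mid G)=O_\eps(f\cdot(n/f)^{1/k})$? Can one be found in polynomial time?
\end{question}

\begin{thebibliography}{BDKW25}
\small
\bibitem[BC10]{BC10} S. Barman and S. Chawla. Region growing for multi-route cuts. SODA 2010.
\bibitem[BDKW25]{BDKW25} G. Bodwin, M. Dinitz, A. Koranteng, and L. Wang. Light edge fault tolerant graph spanners. ICALP 2025. arXiv:2502.10890.
\bibitem[BDR21]{BDR21} G. Bodwin, M. Dinitz, and C. Robelle. Optimal vertex fault-tolerant spanners in polynomial time. SODA 2021.
\bibitem[BDR22]{BDR22} G. Bodwin, M. Dinitz, and C. Robelle. Partially optimal edge fault-tolerant spanners. SODA 2022.
\bibitem[Bod25]{Bod25} G. Bodwin. An alternate proof of near-optimal light spanners. TheoretiCS, 2025.
\bibitem[BP19]{BP19} G. Bodwin and S. Patel. A trivial yet optimal solution to vertex fault tolerant spanners. PODC 2019.
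\bibitem[CDNS92]{CDNS92} B. Chandra, G. Das, G. Narasimhan, and J. Soares. New sparseness results on graph spanners. SoCG 1992.
\bibitem[CK12]{CK12} J. Chuzhoy and S. Khanna. An $O(k^3\log n)$-approximation algorithm for vertex-connectivity survivable network design. Theory of Computing, 2012.
\bibitem[CLPR10]{CLPR10} S. Chechik, M. Langberg, D. Peleg, and L. Roditty. Fault tolerant spanners for general graphs. SIAM J. Comput., 2010.
\bibitem[CS09]{CS09} C. Chekuri and F. B. Shepherd. Approximate integer decompositions for undirected network design problems. SIAM J. Discrete Math., 2009.
\bibitem[DK11]{DK11} M. Dinitz and R. Krauthgamer. Fault-tolerant spanners: better and simpler. PODC 2011.
\bibitem[DKK22]{DKK22} M. Dinitz, A. Koranteng, and G. Kortsarz. Relative survivable network design. APPROX 2022.
\bibitem[ENS14]{ENS14} M. Elkin, O. Neiman, and S. Solomon. Light spanners. ICALP 2014.
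\bibitem[LS23]{LS23} H. Le and S. Solomon. A unified framework for light spanners. STOC 2023.
\bibitem[NI92]{NI92} H. Nagamochi and T. Ibaraki. A linear-time algorithm for finding a sparse $k$-connected spanning subgraph of a $k$-connected graph. Algorithmica, 1992.
\end{thebibliography}

\end{document}
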